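\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]

\begin{document}

\title[Excluding a cycle as a pivot-minor]{A short proof of the strong Erd\H{o}s-Hajnal property for graphs excluding a cycle as a pivot-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Oum proved that graphs with no pivot-minor isomorphic to $C_k$ have two disjoint vertex sets of linear size that are complete or anticomplete to each other. We give a short proof. We show that half of the vertices of such a graph induce a subgraph containing neither the path on $5k$ vertices nor its complement as an induced subgraph, and then finish with a Gy\'arf\'as path. The only result used without proof is R\"odl's theorem.
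\end{abstract}

\maketitle

\section{Introduction}

Graphs are assumed throughout to be finite and simple. We denote by $\alpha(G)$ and $\omega(G)$ the independence number and the clique number of $G$, and by $P_t$ and $C_t$ the path and the cycle on $t$ vertices. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Our subject originates in the following conjecture.

\begin{conjecture}[Erd\H{o}s and Hajnal~\cite{EH}]
Each graph $H$ admits a constant $\varepsilon>0$ such that $\max(\alpha(G),\omega(G))\ge\abs{V(G)}^\varepsilon$ whenever $G$ is $H$-free.
\end{conjecture}

Two disjoint vertex sets $A$, $B$ form a \emph{pure pair} if all edges between them are present ($A$ is \emph{complete} to $B$) or none is ($A$ is \emph{anticomplete} to $B$). A hereditary class has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $\varepsilon>0$, each of its graphs on $n>1$ vertices has a pure pair $(A,B)$ with $\abs A,\abs B\ge\varepsilon n$. Such a class satisfies the conclusion of the conjecture~\cite{APPRS}. Chudnovsky and Oum~\cite{CO} established this property for graphs excluding a fixed vertex-minor. Kim and Oum conjectured the same for pivot-minors, which we define in Section~\ref{sec:cycle}, and settled the case of cycles.

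\begin{theorem}[Kim and Oum~\cite{KO}]\label{thm:main}
Let $k\ge3$. There is $\varepsilon>0$ such that if $G$ is a graph on $n>1$ vertices and $C_k$ is not a pivot-minor of $G$, then $G$ has a pure pair $(A,B)$ with $\abs A,\abs B\ge\varepsilon n$.
\end{theorem}

We know of two earlier proofs. Kim and Oum apply R\"odl's theorem and three lemmas of Bonamy, Bousquet, and Thomass\'e~\cite{BBT} to reach a sparse graph with a dominating induced path. They then slide a window along this path, split the vertices into seven classes, and analyze the parities of the cycles through these classes. Davies~\cite{Davies} proved their conjecture for every excluded pivot-minor, by a much longer argument that both uses and extends the work of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS} on induced subdivisions.

Our proof needs no dominating tree or path and no analysis of how pivot-minors arise in sparse graphs. Pivot-minors enter only through the following statement, which involves neither densities nor pure pairs.

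\begin{theorem}\label{thm:structure}
Let $k\ge3$ and suppose that $C_k$ is not a pivot-minor of $G$. Then
\begin{enumerate}[\rm(i)]
\item $V(G)$ can be split into two sets, each inducing a $P_{5k}$-free graph, and
\item $G$ is $\overline{P_{5k}}$-free.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows at once, because Bousquet, Lagoutte, and Thomass\'e~\cite{BLT} showed that graphs excluding a path and its complement have the strong Erd\H{o}s-Hajnal property. Their argument is short and we include it, so that R\"odl's theorem, on which both earlier proofs also rely, is the only result that we quote.

The closest earlier work is that of Choi, Kwon, and Oum~\cite{CKO} on $\chi$-boundedness. The idea behind (i), to obtain $C_k$ from a long induced path in one level of a breadth-first search, is theirs, with a bound cubic in $k$ in place of $5k$. What we add is a brief proof of (i) by means of binary words, part (ii), and the observation that together they give Theorem~\ref{thm:main}.

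Section~\ref{sec:prelim} recalls R\"odl's theorem and the argument of~\cite{BLT}. Section~\ref{sec:cycle} contains the three statements on pivoting that we need, and Section~\ref{sec:proof} assembles them. Section~\ref{sec:discussion} comments on coloring and on other excluded pivot-minors.

\section{Preliminaries}\label{sec:prelim}

The complement of $G$ is $\overline G$. For $S\subseteq V(G)$, the set $N[S]$ consists of the vertices of $S$ and their neighbors, and $N[v]$ stands for $N[\{v\}]$.

\begin{theorem}[R\"odl~\cite{Rodl}]\label{thm:rodl}
Given a graph $H$ and $\gamma>0$, there is $\delta>0$ such that every $H$-free graph $G$ has a set $U$ of at least $\delta\abs{V(G)}$ vertices for which $G[U]$ or $\overline G[U]$ has at most $\gamma\binom{\abs U}2$ edges.
\end{theorem}

Up to the constants, the rest of this section is from~\cite{BLT}. The lemma adapts the path argument of Gy\'arf\'as~\cite{Gyarfas}.

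\begin{lemma}\label{lem:path}
Let $t\ge2$ and let $G$ be a $P_t$-free graph on $n\ge1$ vertices with $\abs{N[v]}\le n/(4t)$ for all $v$. Then $G$ has a pure pair $(A,B)$ with $\abs A,\abs B\ge n/4$.
\end{lemma}

\begin{proof}
Suppose not. If $\abs S\le t$, then $G-N[S]$ has at least $3n/4$ vertices, and one of its components has more than $n/2$. Indeed, otherwise we collect components, largest first, until their union $A$ has at least $n/4$ vertices. Then $\abs A\le n/2$, and $A$ is anticomplete to the at least $n/4$ vertices in the other components. Let $D(S)$ be the vertex set of this large component. Any two such sets intersect, so $S\subseteq S'$ implies $D(S')\subseteq D(S)$.

Write $D_0=D(\emptyset)$ and $D_i=D(\{v_1,\dots,v_i\})$. For $i=1,\dots,t$ we construct an induced path $v_1\cdots v_i$ such that $N[v_i]$ meets $D_{i-1}$, starting with any $v_1\in D_0$. Given such a path with $i<t$, the set $D_i$ is a nonempty proper subset of the connected set $D_{i-1}$. Hence some $v_{i+1}\in D_{i-1}-D_i$ has a neighbor in $D_i$. This forces $v_{i+1}\in N[\{v_1,\dots,v_i\}]$ and $v_{i+1}\ne v_i$, whereas $v_{i+1}\in D_{i-1}$ gives $v_{i+1}\notin N[\{v_1,\dots,v_{i-1}\}]$. Thus $v_{i+1}$ extends the induced path as required. At $i=t$ we have an induced $P_t$, a contradiction.
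\end{proof}

\begin{theorem}[Bousquet, Lagoutte, and Thomass\'e~\cite{BLT}]\label{thm:blt}
For each $t\ge2$ there is $\eta\in(0,1)$ such that every $P_t$-free and $\overline{P_t}$-free graph $G$ on $n>1$ vertices has a pure pair $(A,B)$ with $\abs A,\abs B\ge\eta n$.
\end{theorem}

\begin{proof}
Take $\delta\le1$ and $U$ from Theorem~\ref{thm:rodl} with $H=P_t$ and $\gamma=1/(32t)$, and let $\eta=\delta/(16t)$. We may assume that $\eta n>1$, or else any two vertices form the required pair. Passing to $\overline G$ if necessary, we may also assume that $G[U]$ has average degree at most $\abs U/(32t)$. The set $W$ of vertices of degree at most $\abs U/(16t)$ in $G[U]$ satisfies $\abs W\ge\abs U/2\ge\delta n/2>8t$. So closed neighborhoods in $G[W]$ have at most $\abs W/(8t)+1\le\abs W/(4t)$ vertices. Lemma~\ref{lem:path} gives a pure pair whose sets have size at least $\abs W/4\ge\eta n$.
\end{proof}

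\section{Obtaining a cycle by pivoting}\label{sec:cycle}

For distinct vertices $x$, $y$, let $[xy]\in\mathbb F_2$ be $1$ if they are adjacent and $0$ otherwise. To \emph{pivot} an edge $uv$ is to replace $[xy]$ by
\begin{equation}\label{eq:pivot}
[xy]+[xu][yv]+[xv][yu]
\end{equation}
for all distinct $x,y\notin\{u,v\}$. Equivalently, we sort the other vertices having a neighbor in $\{u,v\}$ into those adjacent to $u$ only, to $v$ only, and to both, and we complement all pairs whose members lie in different classes. It is customary also to exchange the names of $u$ and $v$. We omit this step, as it does not affect the isomorphism type. A \emph{pivot-minor} of $G$ is a graph isomorphic to one obtained from $G$ by pivots and vertex deletions.

As in~\cite{KO}, a \emph{generalized fan} consists of an induced path and one more vertex, which is adjacent to both ends of the path and to an arbitrary set of its internal vertices. Choi, Kwon, and Oum~\cite[Section~4]{CKO} showed that every generalized fan of a suitable order contains $C_k$ as a pivot-minor. We obtain this from the pigeonhole principle, by encoding the graph as a word in which pivoting erases two letters.

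\begin{proposition}\label{prop:fan}
Let $k\ge3$, $m>4k$, and $m\equiv k\pmod2$. Then $C_k$ is a pivot-minor of every generalized fan on $m$ vertices.
\end{proposition}

\begin{proof}
For a word $s=s_0s_1\cdots s_\ell$ over $\mathbb F_2$, let $F(s)$ consist of an induced path $v_1\cdots v_{\ell-1}$ and a vertex $c$ with
\[
[cv_i]=s_{i-1}+s_{i+1}\qquad(1\le i\le\ell-1).
\]
Erasing the first or last letter of $s$ amounts to deleting an end of the path. Erasing two consecutive letters $s_i$, $s_{i+1}$ with $1\le i\le\ell-2$ amounts to pivoting $v_iv_{i+1}$ and deleting $v_i$ and $v_{i+1}$. Indeed, by~\eqref{eq:pivot} this pivot joins $v_{i-1}$ to $v_{i+2}$, replaces $[cv_{i-1}]$ and $[cv_{i+2}]$ by
\[
[cv_{i-1}]+[cv_{i+1}]=s_{i-2}+s_{i+2}
\quad\text{and}\quad
[cv_{i+2}]+[cv_i]=s_{i-1}+s_{i+3}
\]
respectively, and changes nothing else. (Pairs involving $v_0$ or $v_\ell$ are to be ignored.) Consequently,
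\begin{equation}\label{eq:subword}
\begin{minipage}[c]{0.85\textwidth}
$F(s_{i_0}s_{i_1}\cdots s_{i_k})$ is a pivot-minor of $F(s)$ whenever $0\le i_0<\dots<i_k\le\ell$ and $i_j\equiv j\pmod2$ for all $j$.
\end{minipage}
\end{equation}

A generalized fan on $m$ vertices equals $F(s_0\cdots s_m)$, where $s_0=s_1=0$ and $s_{i+1}=s_{i-1}+[cv_i]$. As $c$ is adjacent to both ends of the path, $s_0\ne s_2$ and $s_{m-2}\ne s_m$. Cut $s_3s_4\cdots s_{4k-2}$ into $2k-2$ blocks of two letters. At least $(k-1)/2$ of the blocks are identical; let $i_1<\dots<i_{k-1}$ be the first $k-1$ positions that these blocks occupy. Then $2<i_j<m-2$ and $i_j\equiv j\pmod2$, and
\[
s_{i_{j-1}}=s_{i_{j+1}}\qquad(2\le j\le k-2).
\]
Choose $i_0\in\{0,2\}$ with $s_{i_0}\ne s_{i_2}$, and $i_k\in\{m-2,m\}$ with $s_{i_k}\ne s_{i_{k-2}}$. Since $m\equiv k\pmod 2$, statement~\eqref{eq:subword} applies. In $F(s_{i_0}\cdots s_{i_k})$ the path has $k-1$ vertices and $c$ is adjacent to its two ends only, so this graph is $C_k$.
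\end{proof}

The next lemma turns an induced path in a level of a breadth-first search into a generalized fan. A reduction of this kind also underlies~\cite[Theorem~4.1]{CKO}.

\begin{lemma}\label{lem:level}
Let $L_i$ be the set of vertices at distance $i$ from a fixed vertex of $G$, and let $L_{\ge i}=L_i\cup L_{i+1}\cup\cdots$. If $i\ge1$ and $x,y\in L_i$, then $G$ has a pivot-minor consisting of $G[L_{\ge i}]$ and one more vertex, which is adjacent to $x$ and $y$ and has no neighbor in $L_{\ge i+1}$.
\end{lemma}

\begin{proof}
We use induction on $i$. Let $x',y'\in L_{i-1}$ be neighbors of $x,y$ respectively. If one of them is adjacent to both $x$ and $y$, as happens when $i=1$, then it can serve as the extra vertex. So assume that $i\ge2$ and $[x'y]=[y'x]=0$; in particular $x'\neq y'$.

By induction, $G$ has a pivot-minor consisting of $G[L_{\ge i-1}]$ and a common neighbor $c$ of $x'$ and $y'$ that has no neighbor in $L_{\ge i}$. Pivot $cy'$ in this graph. By~\eqref{eq:pivot}, nothing changes inside $L_{\ge i}$, and $[x'z]$ is replaced by $[x'z]+[y'z]$ for each $z\in L_{\ge i}$. Now $x'$ is adjacent to $x$ and $y$ and still has no neighbor in $L_{\ge i+1}$. Delete all vertices outside $L_{\ge i}\cup\{x'\}$.
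\end{proof}

It remains to treat complements of paths. Kim and Oum~\cite[Proposition~3.2]{KO} used partial complementation to prove the analogous statement for complements of cycles. We use it too, together with a pivot that appears in the proof of~\cite[Lemma~2.3]{Davies}.

\begin{proposition}\label{prop:antipath}
If $k\ge3$ and $m\ge(3k+5)/2$, then $C_k$ is a pivot-minor of $\overline{P_m}$.
\end{proposition}

\begin{proof}
For a path $Q$ and $X\subseteq V(Q)$, form $J(Q,X)$ from $Q$ by complementing all pairs inside $X$ and adding an extra vertex $c$ with neighborhood $X$. Suppose that $a,v,b$ are consecutive vertices of $Q$, all in $X$. Let $X'=X-\{a,v,b\}$, and let $Q'$ be the path obtained by replacing $avb$ with an edge $ab$. We claim that $J(Q',X')$ is a pivot-minor of $J(Q,X)$. In $J(Q,X)$ the neighborhood of $v$ is $X'\cup\{c\}$, and $ab$ is an edge. So pivoting $cv$ complements exactly the pairs between $\{a,b\}$ and $X'$, returning them to their state in $Q$. Deleting $c$ then leaves $J(Q',X')$, with $v$ as the extra vertex.

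Let $h=\lfloor(k-1)/2\rfloor\ge1$, so that $k\in\{2h+1,2h+2\}$ and $m\ge3h+4$. In $\overline{P_m}$, the first $3h+2$ vertices and the last vertex induce $J(Q,V(Q))$ for a path $Q$ on $3h+2$ vertices. Split the internal vertices of $Q$ into $h$ consecutive triples and apply the claim to each in turn. We arrive at $J(R,\{p,q\})$, where $R$ is a path on $2h+2$ vertices with ends $p$ and $q$. This is the cycle $R+pq$ together with a vertex $c$ adjacent to $p$ and $q$ only. Deleting $c$ gives $C_{2h+2}$. Alternatively, pivoting $cq$ just joins $p$ to the neighbor of $q$ on $R$, and then deleting $c$ and $q$ gives $C_{2h+1}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:structure}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Part (ii) follows from Proposition~\ref{prop:antipath}. For (i), fix a root in each component of $G$ and split $V(G)$ according to the parity of the distance to the root. The distances of adjacent vertices differ by at most one, so a path inside either part lies in a single level $L_i$ of one component. Suppose that some $L_i$ contains an induced path $P$ on $5k-1$ vertices; then $i\ge1$. Apply Lemma~\ref{lem:level} to the ends of $P$ and keep only $P$ and the extra vertex. The result is a generalized fan on $5k$ vertices. By Proposition~\ref{prop:fan}, $C_k$ is a pivot-minor of $G$, a contradiction.
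\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=\eta/2$, where $\eta$ is given by Theorem~\ref{thm:blt} for $t=5k$. If $n=2$, take the two vertices as $A$ and $B$. Otherwise the larger of the two sets in Theorem~\ref{thm:structure} has at least $n/2>1$ vertices and induces a graph that is $P_{5k}$-free and $\overline{P_{5k}}$-free. By Theorem~\ref{thm:blt}, it contains a pure pair $(A,B)$ with $\abs A,\abs B\ge\eta n/2=\varepsilon n$.
\end{proof}

\section{Discussions}\label{sec:discussion}

Gy\'arf\'as~\cite{Gyarfas} proved that a $P_t$-free graph $G$ has chromatic number $\chi(G)\le(t-1)^{\omega(G)-1}$. Applying this to both sets of Theorem~\ref{thm:structure}(i), in the manner of~\cite{CKO}, gives the following.

\begin{corollary}
If $k\ge3$ and $C_k$ is not a pivot-minor of $G$, then $\chi(G)\le2(5k-1)^{\omega(G)-1}$.
\end{corollary}

The corresponding base in~\cite{CKO} is $6k^3-26k^2+25k-1$. Kim and Oum~\cite{KO} asked whether $\chi$ is bounded by a polynomial in $\omega$ on this class. By Theorem~\ref{thm:structure}, it would suffice to prove such a bound for graphs that are both $P_{5k}$-free and $\overline{P_{5k}}$-free.

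Our method does not recover the general theorem of Davies~\cite{Davies}. Circle graphs form a proper class closed under pivot-minors, and they include every $\overline{P_t}$, since these are permutation graphs. So Theorem~\ref{thm:structure}(ii) has no analog for an arbitrary excluded pivot-minor.

\begin{thebibliography}{99}

\bibitem{APPRS}
N.~Alon, J.~Pach, R.~Pinchasi, R.~Radoi\v{c}i\'c, and M.~Sharir, \emph{Crossing patterns of semi-algebraic sets}, J. Combin. Theory Ser. A \textbf{111} (2005), 310--326.

\bibitem{BBT}
M.~Bonamy, N.~Bousquet, and S.~Thomass\'e, \emph{The Erd\H{o}s-Hajnal conjecture for long holes and antiholes}, SIAM J. Discrete Math. \textbf{30} (2016), 1159--1164.

\bibitem{BLT}
N.~Bousquet, A.~Lagoutte, and S.~Thomass\'e, \emph{The Erd\H{o}s-Hajnal conjecture for paths and antipaths}, J. Combin. Theory Ser. B \textbf{113} (2015), 261--264.

\bibitem{CKO}
I.~Choi, O.~Kwon, and S.~Oum, \emph{Coloring graphs without fan vertex-minors and graphs without cycle pivot-minors}, J. Combin. Theory Ser. B \textbf{123} (2017), 126--147.

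\bibitem{CO}
M.~Chudnovsky and S.~Oum, \emph{Vertex-minors and the Erd\H{o}s-Hajnal conjecture}, Discrete Math. \textbf{341} (2018), 3498--3499.

\bibitem{CSSS}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl, \emph{Pure pairs. II. All subdivisions of a graph}, Combinatorica \textbf{41} (2021), 379--405.

\bibitem{Davies}
J.~Davies, \emph{Pivot-minors and the Erd\H{o}s-Hajnal conjecture}, arXiv:2305.09133, 2023.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, \emph{Ramsey-type theorems}, Discrete Appl. Math. \textbf{25} (1989), 37--52.

\bibitem{Gyarfas}
A.~Gy\'arf\'as, \emph{Problems from the world surrounding perfect graphs}, Zastos. Mat. \textbf{19} (1987), 413--441.

\bibitem{KO}
J.~Kim and S.~Oum, \emph{The Erd\H{o}s-Hajnal property for graphs with no fixed cycle as a pivot-minor}, Electron. J. Combin. \textbf{28} (2021), no.~2, Paper 2.9; arXiv:2003.12960.

\bibitem{Rodl}
V.~R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

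\end{thebibliography}

\end{document}
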